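\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Open Problem}

\newcommand{\OWelfare}{\textnormal{\textsc{Welfare}}}
\newcommand{\OMenu}{\textnormal{\textsc{Opt-Menu}}}
\newcommand{\OSingle}{\textnormal{\textsc{Opt-Single}}}
\newcommand{\OLinear}{\textnormal{\textsc{Opt-Linear}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{The Approximation Threshold for Contracts\\ under Moral Hazard and Adverse Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal hires an agent whose action and type are both hidden. When there are $n$ actions and $T$ equally likely types, Guruganesh, Schneider and Wang showed that a linear contract approximates the optimal welfare within a factor $O(n\log T)$. We determine this factor exactly: it is $1+(n-1)H_T$, where $H_T$ is the harmonic number.

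We then show that no efficient algorithm has an asymptotically better guarantee. For every $n\ge2$, it is NP-hard to approximate the best single contract within $(1-\eps)(n-1)\ln T$, and NP-hard to approximate the best menu of contracts within $\Omega(n\log T)$. We also settle the open problem on the power of menus. The worst-case ratio between the best menu and the best single contract is $\Theta(n\log T)$ for all $n,T\ge2$, and is $(1+o(1))(n-1)\ln T$ as $T$ grows.
\end{abstract}

\section{Introduction}

In a principal-agent problem, one party pays another to work on their behalf. The principal sees the outcome of the work, but sees neither the effort behind it (\emph{moral hazard}) nor the ability of the agent (\emph{adverse selection}). Guruganesh, Schneider and Wang~\cite{gsw} study a model with both difficulties. The agent has one of $T$ equally likely types and chooses among $n$ actions. The cost of an action is common to all types, while the distribution of its outcome depends on the type.

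The principal has several options. A \emph{linear contract} pays the agent a fixed share of the reward. A general \emph{contract} specifies a payment for each outcome. A \emph{menu} lets the agent choose among several contracts. Their optimal profits satisfy
\[
\OLinear\le\OSingle\le\OMenu\le\OWelfare,
\]
where $\OWelfare$ is the profit of a principal who sees everything. The main theorem of~\cite{gsw} is that the two ends of this chain are a factor $\Theta(n\log T)$ apart in the worst case.

That theorem leaves two questions about the middle of the chain. The best linear contract is easy to compute, so it gives an $O(n\log T)$-approximation algorithm for both $\OSingle$ and $\OMenu$. Can an efficient algorithm do better? And can the entire factor $n\log T$ be lost between $\OSingle$ and $\OMenu$? We answer both.

\subsection{Our Results}

\subsubsection*{Gaps between Benchmarks}

We first make the main theorem of~\cite{gsw} exact. Let $H_T=1+\frac12+\dots+\frac1T$.

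\begin{theorem}[Linear contracts]\label{thm:linear}
Every principal-agent problem with $n\ge2$ actions and $T$ types satisfies
\[
\OWelfare\le\bigl(1+(n-1)H_T\bigr)\,\OLinear .
\]
The factor is best possible for every $n$ and $T$.
\end{theorem}

Open Problem 1 of~\cite{gsw} asks for the supremum $\Gamma(n,T)$ of $\OMenu/\OSingle$. The best previous lower bound was $\Omega(\max(n,\log T))$~\cite{gswz}. We obtain the product, with the correct leading constant.

\begin{theorem}[Power of menus]\label{thm:gap}
For all integers $n\ge2$ and $T\ge k\ge2$,
\[
\Bigl(1-\frac1k\Bigr)(n-1)H_{\lfloor T/k\rfloor}\le\Gamma(n,T)\le1+(n-1)H_T .
\]
Hence $\Gamma(n,T)=\Theta(n\log T)$ for all $n,T\ge2$, and $\Gamma(n,T)=(1+o(1))(n-1)\ln T$ as $T\to\infty$, uniformly in $n$. For $T\ge3$, a gap of $\Omega(n\log T)$ occurs with three outcomes.
\end{theorem}

Three outcomes are necessary, since $\OMenu=\OLinear$ when there are two~\cite{gsw}.

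\subsubsection*{Hardness of Approximation}

Our main results show that the guarantee of linear contracts is also the limit of polynomial time. Call the number of actions \emph{admissible} if it is a constant $n\ge2$, or an efficiently computable function with $3\le n(T)\le T^{O(1)}$. Some bound on $n$ in terms of $T$ is needed, because both problems can be solved in time polynomial in $n^T$ and the input size~\cite{gsw}.

\begin{theorem}[Hardness for single contracts]\label{thm:single}
For every $\eps>0$ and every admissible $n$, it is NP-hard to approximate $\OSingle$ within a factor $(1-\eps)(n-1)\ln T$.
\end{theorem}

\begin{theorem}[Hardness for menus]\label{thm:menu}
There is an absolute constant $c>0$ such that, for every admissible $n$, it is NP-hard to approximate $\OMenu$ within a factor $c\,n\ln T$. For $n\ge3$ this holds with four outcomes.
\end{theorem}

Theorem~\ref{thm:single} matches Theorem~\ref{thm:linear} including the leading constant. One might expect the same threshold for menus. For every fixed $n$, however, it can be beaten.

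\begin{proposition}\label{prop:alg}
A menu that approximates $\OMenu$ within a factor $\max\{4,\,(1-\frac1{4n})(1+(n-1)H_T)\}$ can be computed in polynomial time.
\end{proposition}

Thus we determine the approximability of menus up to a constant factor, but not the constant itself.

\begin{problem}
For fixed $n$, what is the infimum of the constants $c_n$ such that $\OMenu$ has a polynomial-time $(c_n+o(1))(n-1)\ln T$-approximation?
\end{problem}

The same constructions give a tight $\Theta(n\log T)$ gap between randomized and deterministic menus (Corollary~\ref{cor:random}). They also cover arbitrary priors over types. There the gap between menus and single contracts is $\Theta(nT)$, and both optimization problems are NP-hard to approximate within $nT^{1-\eps}$ (Theorem~\ref{thm:priors}).

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Previously & This paper\\
\midrule
$\OWelfare/\OLinear$ & $\Theta(n\log T)$ \cite{gsw} & $1+(n-1)H_T$\\
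$\OMenu/\OSingle$ & $\Omega(\max(n,\log T))$ \cite{gswz} & $(1+o(1))(n-1)\ln T$\\
Hardness of $\OSingle$ & APX-hard for $n=5$ \cite{gsw}; & $(1-\eps)(n-1)\ln T$\\
 & $T^{1-\eps}$ for $n=\Theta(T^2)$ \cite{cmg21} & \\
Hardness of $\OMenu$ & any constant, for large $n$ \cite{cmg22} & $\Omega(n\log T)$\\
\bottomrule
\end{tabular}
\caption{Worst-case ratios and hardness factors.}
\end{table}

\subsection{Related Work}

The survey~\cite{survey} covers algorithmic contract theory in general. For one type, D\"utting, Roughgarden and Talgam-Cohen~\cite{drt19} showed that linear contracts lose exactly a factor $n$, which is the case $T=1$ of Theorem~\ref{thm:linear}. Our proof of that theorem sharpens the analysis of repeated cost gaps in~\cite{gsw}.

The closest work on the power of menus is by Guruganesh, Schneider, Wang and Zhao~\cite{gswz}. They prove gaps of $\Omega(n)$ and $\Omega(\log T)$ with two separate constructions. They also show a gap of $\Omega(T)$ between randomized and deterministic menus using $O(T)$ actions. Castiglioni, Chen, Li, Xu and Zuo~\cite{cclxz} show that the gap between menus and single contracts is $\Theta(n)$ in a different model, where the type only scales the costs.

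On the computational side, the APX-hardness results of~\cite{gsw} were strengthened by Castiglioni, Marchesi and Gatti. They show that single contracts are hard to approximate within $T^{1-\eps}$, using about $T^2$ actions~\cite{cmg21}. They also rule out every constant factor for menus with four outcomes, using a number of actions that grows with the factor~\cite{cmg22}. We know of no earlier superconstant hardness factor for either problem when $n$ is fixed.

We borrow several ideas. Our basic instance is the equal-revenue example of~\cite{drt19,gsw}. Zero-reward outcomes whose probability is proportional to cost, and extra types that make it expensive to pay on them, appear in~\cite{gsw,gswz}. Placing the vertices of a graph on a circle to save outcomes is due to~\cite{cmg22}. Proposition~\ref{prop:alg} combines a relaxation like those used for randomized menus~\cite{cmg22,ghwx} with the technique of mixing a contract with the reward vector~\cite{drt21}. The new ingredient common to our lower bounds is Lemma~\ref{lem:subsidy}, which lets a whole equal-revenue instance act as one gadget against arbitrary menus.

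\subsection{Organization}

Section~\ref{sec:prelims} fixes the model. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear} and introduces the basic instance. Section~\ref{sec:gaps} turns that instance into a gadget and proves Theorem~\ref{thm:gap}. Section~\ref{sec:comp} contains the computational results, and Appendix~\ref{app:priors} treats arbitrary priors.

\section{Preliminaries}\label{sec:prelims}

We write $[N]=\{1,\dots,N\}$ and $x^+=\max(x,0)$. Standard basis vectors are denoted by $e_v$, and $\one_S$ is the indicator vector of $S$.

\subsection{Typed Agents}

The actions are $0,\dots,n-1$, with costs $c_i\ge0$ and $c_0=0$. Outcome $j$ has reward $r_j\ge0$. When type $t\in[T]$ plays action $i$, the outcome has distribution $F^{(t)}_i$, the expected reward is $R^{(t)}_i=F^{(t)}_i\cdot r$, and the welfare is $w^{(t)}_i=R^{(t)}_i-c_i$.

A contract is a nonnegative vector $x$ of payments, and it is linear if $x=\beta r$ with $\beta\in[0,1]$. A menu is a finite nonempty set of contracts. Type $t$ picks a contract and an action to maximize its utility $F^{(t)}_i\cdot x-c_i$, breaking ties in favor of the principal. Utilities are nonnegative, and the profit from a type is the welfare of its action minus its utility.

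Only ratios matter, so we sum over types instead of averaging. Thus $\OWelfare=\sum_t\max_iw^{(t)}_i$, and the other three benchmarks are the largest total profits in their classes.

\subsection{Describing Instances}

Each of our instances has a \emph{null} outcome with reward $0$. We describe an action by a nonnegative vector $f$ of \emph{intensities} on the other outcomes. Outcome $j$ then has probability $\theta f_j$, and the null outcome has the remaining probability. Here $\theta\in(0,1]$ is common to the whole instance and small enough to give valid distributions. Each non-null outcome is either a \emph{success}, with reward $1/\theta$, or a \emph{signal}, with reward $0$. The expected reward of an action is therefore its total success intensity.

For a contract $x$, let $z\ge0$ be the payment on the null outcome, and call $y_j=\theta(x_j-z)$ the \emph{rate} of outcome $j$. An action with intensities $f$ is paid $z+f\cdot y$ in expectation. Rates may be negative, but $x\ge0$ gives
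\begin{equation}\label{eq:rates}
y_j\ge-\theta z\qquad\text{and}\qquad z+f\cdot y\ge\sum_jf_jy_j^+ .
\end{equation}
Any nonnegative rates, together with $z=0$, define a contract. When there is only one success outcome, we call its rate $\alpha$ and reserve $y$ for the signal rates. In that case, ``the contract $y$'' has $z=\alpha=0$.

Intensities that we do not specify are zero. An action that we do not describe has the same distribution as action $0$, so it can be ignored. To reach exactly $T$ types, we add types that always produce the null outcome. These never yield positive profit, and they cost nothing when $z=0$.

\section{Linear Contracts}\label{sec:linear}

\subsection{Linear Contracts: Profit Guarantee}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:linear}]
Let $0=b_0<\dots<b_h$ be the distinct costs, so that $h\le n-1$, and put $\delta_i=b_i-b_{i-1}$. Let $\phi_t$ be the least nondecreasing concave function on $[0,b_h]$ with $\phi_t(c_i)\ge R^{(t)}_i$ for all actions $i$. Put $g_{t,i}=\phi_t(b_i)-\phi_t(b_{i-1})$. Then
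\begin{equation}\label{eq:welfare}
\OWelfare\le\sum_t\phi_t(0)+\sum_{i=1}^h\sum_t(g_{t,i}-\delta_i)^+ .
\end{equation}
The first sum is the profit of the zero contract, so it is at most $\OLinear$.

Consider a linear contract $\beta\in(0,1)$. The largest maximizer of $\beta\phi_t(c)-c$ is $b_j$, where $j$ is the last index with $\beta g_{t,j}\ge\delta_j$, or $j=0$ if there is none. The point $(b_j,\phi_t(b_j))$ is the left endpoint of the graph of $\phi_t$, a corner, or a right endpoint reached with positive slope. In each case it is the cost and reward of an action, and tie-breaking selects such an action. So type $t$ generates reward at least $g_{t,i}$ whenever $\beta g_{t,i}\ge\delta_i$.

Now fix $i$ and order the types so that $g_{1,i}\ge\dots\ge g_{T,i}$. If $g_{t,i}>\delta_i$, take $\beta=\delta_i/g_{t,i}$. Each of the first $t$ types generates reward at least $g_{t,i}$, so
\[
\OLinear\ge(1-\beta)\,t\,g_{t,i}=t\,(g_{t,i}-\delta_i).
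\]
Each $i$ therefore contributes at most $H_T\cdot\OLinear$ to~\eqref{eq:welfare}.
\end{proof}

\subsection{Linear Contracts: Tight Counterexample}

A \emph{ladder} has $M$ types and actions $0,\dots,h$, called \emph{rungs}, where $h\ge1$. For an integer $K\ge2$, its costs and rewards are
\[
c_0=0,\qquad c_i=K^i\quad(i\ge1),\qquad w^{(t)}_i=\frac{i}{d_t},\qquad R^{(t)}_i=c_i+w^{(t)}_i .
\]
Here $d_1=1$ and $d_t\ge t$. The welfare of the ladder is $W=\sum_th/d_t\ge1$. Outside Appendix~\ref{app:priors} we take $d_t=t$, so that $W=hH_M$. Note that $W$ does not depend on $K$, and that $w^{(t)}_i\le c_i/K$.

For $\beta\ge0$, let $U_t(\beta)=\max_i(\beta R^{(t)}_i-c_i)$, and let $V_t(\beta)$ be the welfare of the highest maximizing rung. Rewards and welfares increase with the rung, so both functions are nondecreasing. Also $V_t(\beta)=w^{(t)}_h$ for $\beta\ge1$. For $\beta\in[0,1]$, the linear contract $\beta$ earns $P_t(\beta)=V_t(\beta)-U_t(\beta)\ge0$ from type $t$.

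\begin{lemma}\label{lem:ladder}
For every $\beta\in[0,1]$, we have $\sum_tP_t(\beta)\le L$, where $L=1+\frac{M+W}{K-1}$.
\end{lemma}

\begin{proof}
Let $i$ be the highest rung chosen by any type. If $i=0$, the profit is zero. Otherwise let $q$ be the largest type that chooses $i$, and let $\delta=c_i-c_{i-1}$. Since $q$ weakly prefers $i$ to $i-1$, we have $(1-\beta)\delta\le\beta/d_q\le1/q$. At most $q$ types choose rung $i$, so the total reward is at most $q\delta+Mc_{i-1}+W$. The profit is thus at most $1+(Mc_{i-1}+W)/\delta$. Finally, $\delta\ge(K-1)\max(c_{i-1},1)$.
\end{proof}

\begin{proof}[Proof of tightness in Theorem~\ref{thm:linear}]
Take $h=n-1$ and $M=T$, and give rung $i$ of type $t$ success intensity $R^{(t)}_i+1/T$. The welfare is $1+(n-1)H_T$. The added constant changes no choice under a linear contract. If all types choose rung $0$, the profit is at most $1$. Otherwise the proof of Lemma~\ref{lem:ladder} applies with $W+1$ in place of $W$. Let $K\to\infty$.
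\end{proof}

\section{Fine Grained Gaps}\label{sec:gaps}

We now add signals that let the principal reimburse costs directly. Full reimbursement extracts the whole welfare $W$ of a ladder. We show that reimbursing a fraction $\lambda$ of costs earns at most $L+\lambda W$, whatever else the menu contains. A charge of $\lambda W$ for using the signals then brings the profit back down to $L\approx1$.

\subsection{Groups and Subsidies}

An \emph{offer} $(z,\alpha,s)$, with $z\ge0$ and $\alpha,s$ real, pays type $t$ of a ladder $z+\alpha R^{(t)}_i+sc_i$ for rung $i$. A \emph{group} is a copy of the $M$ ladder types, all choosing from the same finite set of offers. An offer is \emph{active} if some type of the group chooses it with a rung $i\ge1$. The \emph{subsidy} of the group is the largest value of $s^+$ over active offers, or $0$ if no offer is active.

The main example is a \emph{group with signal vector $a$}. Its rung $i$ has success intensity $R^{(t)}_i$ and signal intensities $c_ia$. Each contract $(z,\alpha,y)$ in a menu then gives it the offer $(z,\alpha,a\cdot y)$.

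\begin{lemma}\label{lem:subsidy}
Consider a group with subsidy $\lambda$.
\begin{enumerate}
\item[(a)] There is a $\beta\in[0,1]$ such that each type $t$ yields profit at most $P_t(\beta)+\lambda w^{(t)}_h$. Hence the group yields at most $L+\lambda W$.
\item[(b)] Every active offer with $s\ge0$ satisfies $K(\alpha+s-1)\ge-1$.
\item[(c)] If no offer pays more than the cost of any rung, the group yields nonnegative profit. If moreover $(0,0,1)$ is offered, the group yields $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\lambda\ge1$ or no offer is active, take $\beta=0$. Otherwise each active offer has $s<1$, and the utility of rung $i$ under it is
\[
z+(1-s)\bigl(\beta'R^{(t)}_i-c_i\bigr),\qquad\text{where }\beta'=\frac{\alpha}{1-s}.
\]
Here $\beta'>0$, since some type weakly prefers a costly rung to rung $0$. Let $\beta^*$ be the largest $\beta'$ among active offers, and put $\beta=\min(\beta^*,1)$.

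Type $t$ generates welfare at most $V_t(\beta^*)=V_t(\beta)$. From the offer attaining $\beta^*$, it can obtain utility at least $(1-\lambda)U_t(\beta)$, even without counting $z$. So it yields at most
\[
V_t(\beta)-(1-\lambda)U_t(\beta)=P_t(\beta)+\lambda U_t(\beta)\le P_t(\beta)+\lambda w^{(t)}_h .
\]
Sum over $t$ and apply Lemma~\ref{lem:ladder}.

(b) For some $t$ and some $i\ge1$ we have $(\alpha+s-1)c_i+\alpha w^{(t)}_i\ge0$. If $\alpha\le1$, the claim follows from $w^{(t)}_i\le c_i/K$. If $\alpha>1$, then $\alpha+s-1>0$.

(c) Every type has utility zero, so it yields the welfare of its rung. The offer $(0,0,1)$ makes the top rung a best response, and ties favor the principal.
\end{proof}

\subsection{Menus versus Single Contracts}

\begin{proof}[Proof of the bounds on $\Gamma$ in Theorem~\ref{thm:gap}]
The upper bound follows from Theorem~\ref{thm:linear}. For the lower bound, we make a single contract pay a charge for every group it subsidizes, while a menu pays the charge only once.

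\textbf{Construction.} Let $h=n-1$ and $M=\lfloor T/k\rfloor$. There are $k$ signals and $k$ groups, and group $g$ has signal vector $e_g$. In addition, we add intensity $W/(kM)$ on every signal to every action of every type, including action $0$.

\textbf{Optimal single contract.} A contract $(z,\alpha,y)$ gives group $g$ the offer $(z',\alpha,y_g)$, where by~\eqref{eq:rates},
\[
z'=z+\frac{W}{kM}\sum_jy_j\ge\frac{W}{kM}\sum_jy_j^+ .
\]
The flat payment $z'$ affects no choice. We may therefore apply Lemma~\ref{lem:subsidy}(a) without it and subtract it afterwards. The profit is at most $kL+W\sum_gy_g^+-kMz'\le kL$.

\textbf{Optimal menu.} Offer the contracts $e_1,\dots,e_k$. Each has flat payment $z'=W/(kM)$. Apart from this payment, every group yields $W$ by Lemma~\ref{lem:subsidy}(c). The profit is $(k-1)W$.

The ratio is at least $(1-1/k)W/L$, and $L\to1$ as $K\to\infty$. The two asymptotic statements follow by taking $k=2$ and $k=\lceil\ln T\rceil$.
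\end{proof}

\subsection{The Three Outcome Case}

From now on, charges are levied by separate types, which we call \emph{collectors}.

\begin{proof}[Proof of the last claim in Theorem~\ref{thm:gap}]
\textbf{Construction.} Let $h=n-1$, $M=\lfloor(T-1)/2\rfloor$ and $\kappa=W/(K+W)$. Both non-null outcomes are successes. There are two groups, whose rungs have intensities
\[
A:\ \bigl(R^{(t)}_i-c_i/W,\ c_i/W\bigr),\qquad B:\ \bigl((1-\kappa)c_i,\ w^{(t)}_i+\kappa c_i\bigr).
\]
A contract $(z,y_1,y_2)$ gives them the offers $(z,y_1,s_A)$ and $(z,y_2,s_B)$, where
\[
s_A=(y_2-y_1)/W,\qquad s_B=(1-\kappa)(y_1-y_2).
\]
One collector has intensities $(0,1)$ for action $0$ and $(K,0)$ for the action of cost $K$. It generates welfare at most $1$.

\textbf{Optimal single contract.} At most one of the subsidies $\lambda_A,\lambda_B$ is positive. If $\lambda_A>0$, then by~\eqref{eq:rates}, action $0$ gives the collector utility $z+y_2\ge y_2-y_1=W\lambda_A$. If $\lambda_B>0$, then $y_1=y_2+(1+W/K)\lambda_B$. By Lemma~\ref{lem:subsidy}(b), the costly action then gives the collector at least
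\[
K(y_1-1)=K(y_2+\lambda_B-1)+W\lambda_B\ge W\lambda_B-1 .
\]
In all cases the collector yields at most $2-W(\lambda_A+\lambda_B)$. Lemma~\ref{lem:subsidy}(a) gives $\OSingle\le2L+2$.

\textbf{Optimal menu.} Offer the rates $(0,W)$ and $(1+W/K,0)$, both with $z=0$. The first gives $A$ the offer $(0,0,1)$ and pays $B$ at most $W(1+W)c_i/K$ for rung $i$. The second gives $B$ the offer $(0,0,1)$ and pays $A$ at most $(1+W/K)(1+1/K-1/W)c_i$. For large $K$ both amounts are at most $c_i$, so each group yields $W$. The collector has utility $W$ and nonnegative welfare. Hence $\OMenu\ge W$, and for large $K$ the ratio is at least $W/5=\Omega(n\log T)$.
\end{proof}

\section{Computational Results}\label{sec:comp}

In this section, $K$ and $T$ are polynomial in the size $N$ of the input to the reduction. The costs have $O(n\log K)$ bits, so the reductions run in polynomial time. We may assume that $N$ exceeds any given constant.

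\subsection{Hardness for Single Contracts}

We use the logarithmic hardness of set cover, stated for hitting sets.

\begin{fact}[\cite{rs,ds}]\label{fact:hs}
There is a constant $\gamma>0$ for which the following is NP-hard. Given at most $N$ nonempty subsets of $[N]$ and an integer $k\in[N]$, distinguish the case that some set of at most $k$ elements meets all of them (\textsc{Yes}) from the case that every set meeting all of them has at least $\gamma k\ln N$ elements (\textsc{No}).
\end{fact}

Each element will be a signal. Types called \emph{guards} force the principal to underpay on a hitting set of signals. Each group depends on a sample of signals, and it can be usefully subsidized only if its sample avoids that hitting set.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
It suffices to prove a gap of $(1-O(\eps))(n-1)\ln T$ when $1/\eps\ge4$ is an integer.

\textbf{Samples.} Choose a prime $p\in[N/\eps,2N/\eps]$ and regard $[N]$ as a subset of $\mathbb F_p$. Let $q=\lfloor\eps p/k\rfloor$, so that $\eps p/(2k)\le q<p$. Each $(u,v,u',v')\in\mathbb F_p^4$ defines a \emph{sample} $D$, the list of the $2q$ points $u+jv$ and $u'+jv'$ for $j\in[q]$. There are $G=p^4$ samples.

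A set of size at most $k$ meets at most a $2qk/p\le2\eps$ fraction of the samples. Now let $|Z|\ge\gamma k\ln N$. The points in each half of a random sample are uniform and pairwise independent. By Chebyshev's inequality, each half avoids $Z$ with probability at most $p/(q|Z|)$. The halves are independent, so the fraction of samples avoiding $Z$ is at most
\[
\delta=\Bigl(\frac{2}{\eps\gamma\ln N}\Bigr)^2 .
\]

\textbf{Construction.} Let $\ell=2/\eps$, $M=G^{\ell/\eps}$, $T=(G+1)M$ and $n=n(T)$. Call $n$ \emph{large} if $n>\ell/\eps$. If $n$ is large, we take $h=n-\ell$, leaving $\ell$ actions of cost zero. Otherwise we take $h=n-1$. Since $\ln T\le(1+\eps^2)\ln M$, in both cases
\begin{equation}\label{eq:W}
W=hH_M\ge(1-\eps)^2(n-1)\ln T .
\end{equation}
Choose $K\ge11NqGW^2/\eps$ large enough that $L\le1+\eps$. There is one signal for each $v\in\mathbb F_p$. The types are as follows.
\begin{itemize}
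\item For each sample $D$ there is a group whose signal vector $a_D$ is the average of $e_v$ over the $2q$ entries $v$ of $D$.
\item There is a guard for each vector $b=e_v$, and for each vector $b=\one_X/(|X|-\frac12)$ with $X$ an input set. Its action of cost $K$ has success intensity $K$ and signal intensities $Kb$.
\item If $n$ is large, there is a collector for each tuple $(D_1,\dots,D_\ell)$ of samples. Its $j$th zero-cost action has signal intensities $(\eps W/G^{\ell-1})\,a_{D_j}$.
\end{itemize}
There are at most $2p+G^\ell\le M$ guards and collectors, so we can pad to $T$ types. Their maximum welfare is zero, so $\OWelfare=GW$.

\textbf{Analysis of the \textsc{Yes} case.} Let $Z$ be a hitting set of size at most $k$, and offer the contract $y=\one_{\mathbb F_p\setminus Z}$. Every guard has $b\cdot y\le1$ and yields zero. By Lemma~\ref{lem:subsidy}(c), each group whose sample avoids $Z$ yields $W$, and no group yields a loss. The collectors receive at most $\eps GW$ in total. Hence $\OSingle\ge(1-3\eps)GW$.

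\textbf{Analysis of the \textsc{No} case.} Take a contract $(z,\alpha,y)$ with nonnegative profit. We show that its profit is at most $G(L+\eps)$. Put $\sigma=1-\alpha$ and $\eta=GW/K$. No type can have utility above $GW$, so every guard satisfies
\begin{equation}\label{eq:guard}
b\cdot y\le\sigma+\eta .
\end{equation}
In particular, $y_v\le\sigma+\eta$ for all $v$. Let $\mathcal S$ be the set of samples whose group has positive subsidy. For $D\in\mathcal S$, this subsidy is $\lambda_D=a_D\cdot y$, and Lemma~\ref{lem:subsidy}(b) gives
\[
\sigma-\eta\le\lambda_D\le\sigma+\eta .
\]
If $\sigma\le10Nq\eta$, then $\lambda_DW\le\eps$ for all $D\in\mathcal S$, and Lemma~\ref{lem:subsidy}(a) finishes the proof. So assume $\sigma>10Nq\eta$, and let $Z=\{v:y_v<\sigma-4q\eta\}$.

The set $Z$ is a hitting set. Indeed, if an input set $X$ avoided $Z$, then~\eqref{eq:guard} would give $|X|(\sigma-4q\eta)\le(|X|-\frac12)(\sigma+\eta)$, and hence $\sigma\le10Nq\eta$. Moreover, every $D\in\mathcal S$ avoids $Z$, because each entry $v$ of $D$ satisfies
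\[
y_v\ge2q(\sigma-\eta)-(2q-1)(\sigma+\eta)>\sigma-4q\eta .
\]
It follows that $|\mathcal S|\le\delta G$.

Suppose $n$ is not large. Groups outside $\mathcal S$ yield at most $L$ each, and groups in $\mathcal S$ yield at most $W$ each. Since $W=O_\eps(\log N)$ and $\delta=O_\eps(1/\log^2N)$, the profit is at most $G(L+\delta W)\le G(L+\eps)$.

Suppose $n$ is large. For each $D\in\mathcal S$, at least $\ell((1-\delta)G)^{\ell-1}$ tuples have $D$ in one position and samples outside $\mathcal S$ in all others. Each of these collectors receives at least $\eps W\lambda_D/G^{\ell-1}$. In total, the collectors receive at least
\[
2(1-\delta)^{\ell-1}W\sum_{D\in\mathcal S}\lambda_D\ge W\sum_{D\in\mathcal S}\lambda_D .
\]
By Lemma~\ref{lem:subsidy}(a), the profit is at most $GL$.

Thus $\OSingle\le(1+2\eps)G$ in the \textsc{No} case. Comparing the two cases and using~\eqref{eq:W} proves the theorem.
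\end{proof}

\subsection{Hardness for Menus}

A menu could defeat the previous construction by using different hitting sets in different contracts. We instead balance the gains from groups against the payments to collectors, so that the balance can be positive only if a graph has a large independent set.

\begin{fact}[\cite{ak,cc}]\label{fact:is}
There is a constant $\gamma>0$ for which the following is NP-hard. Given a $3$-regular graph $([N],E)$ and an integer $k\in[N]$, distinguish the case that some independent set has at least $k+\gamma N$ vertices (\textsc{Yes}) from the case that every independent set has at most $k$ vertices (\textsc{No}).
\end{fact}

For $(u,v)\in[N]^2$, put $\tau_{uv}=\frac1N+(1+\frac kN)\one[u=v]$, which is at most $3$. For $\lambda\in\mathbb R_{\ge0}^N$, define
\[
\Phi(\lambda)=\sum_{uv\in E}\max(\lambda_u,\lambda_v)-\sum_{(u,v)\in[N]^2}\tau_{uv}\max(\lambda_u,\lambda_v).
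\]

\begin{lemma}\label{lem:phi}
In the \textsc{Yes} case, $\Phi(\one_S)\ge\gamma^2N$ for some set $S$. In the \textsc{No} case, $\Phi(\lambda)\le0$ for all $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $e(S)$ be the number of edges inside $S$. Then $3|S|-e(S)$ edges meet $S$, and $2N|S|-|S|^2$ ordered pairs meet $S$. Hence
\[
\Phi(\one_S)=\frac{|S|}{N}\,(|S|-k)-e(S).
\]
This proves the first claim. In the \textsc{No} case, $e(S)\ge(|S|-k)^+$, since deleting one endpoint of each edge inside $S$ leaves an independent set. So $\Phi(\one_S)\le0$ for all $S$. Finally, $\Phi(\lambda)=\int_0^\infty\Phi(\one_{\{v:\lambda_v>\xi\}})\,d\xi$.
\end{proof}

We give two constructions. In each, the values of $\OMenu$ in the two cases differ by a factor of at least $\gamma^2W/15$. Both use $M=N^2$, $T=N^6$ and $h\ge n/4$, so that $W\ge n\ln T/12$. This proves Theorem~\ref{thm:menu}. In both, we choose $K\ge6N^3W$ large enough that $L\le2$.

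\begin{proof}[Proof of Theorem~\ref{thm:menu} for $n\ge3$]
\textbf{Construction.} There are two signals, and hence four outcomes. Assign to each vertex $v$ the unit vector $a_v=(N^2-v^2,\,2Nv)/(N^2+v^2)$. For $u\ne v$,
\begin{equation}\label{eq:circle}
a_u\cdot a_v=1-\frac{2N^2(u-v)^2}{(N^2+u^2)(N^2+v^2)}\le1-\frac1{2N^2}.
\end{equation}
Let $h=\lfloor(n-1)/2\rfloor$. The actions are rung $0$ and two copies of each rung $1,\dots,h$, with one spare action if $n$ is even.
\begin{itemize}
\item Each edge $uv$ has $N$ groups. They use signal vector $a_u$ on the first copy of the rungs and $a_v$ on the second. Each contract thus gives them two offers, $(z,\alpha,a_u\cdot y)$ and $(z,\alpha,a_v\cdot y)$.
\item Each pair $(u,v)\in[N]^2$ has a collector. Both of its actions of cost $K$ have success intensity $K$, and hence zero welfare. Their signal intensities are $(K+\tau_{uv}NW)a_u$ and $(K+\tau_{uv}NW)a_v$.
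\end{itemize}
This gives $\frac32N^2M+N^2\le T$ types.

\textbf{Analysis of the \textsc{Yes} case.} Take $S$ from Lemma~\ref{lem:phi}, and offer the contracts $y=a_v$ for $v\in S$. By Lemma~\ref{lem:subsidy}(c), each group whose edge meets $S$ yields $W$, and no group yields a loss. The collector $(u,v)$ has utility $\tau_{uv}NW$ if $\{u,v\}$ meets $S$. Otherwise it has utility zero, by~\eqref{eq:circle} and the choice of $K$. The profit is at least $NW\Phi(\one_S)\ge\gamma^2N^2W$.

\textbf{Analysis of the \textsc{No} case.} Fix any menu. Let $\lambda_v$ be the largest value of $(a_v\cdot y)^+$ over contracts whose offer $(z,\alpha,a_v\cdot y)$ is active in some group, or $0$ if there is none. A group of edge $uv$ has subsidy at most $\max(\lambda_u,\lambda_v)$.

If $\lambda_u>0$, the collector $(u,v)$ can take the contract attaining $\lambda_u$. By Lemma~\ref{lem:subsidy}(b), this gives it utility at least
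\[
K(\alpha+\lambda_u-1)+\tau_{uv}NW\lambda_u\ge\tau_{uv}NW\lambda_u-1 .
\]
The same holds for $v$, so this collector yields at most $1-\tau_{uv}NW\max(\lambda_u,\lambda_v)$. By Lemmas~\ref{lem:subsidy}(a) and~\ref{lem:phi}, the total profit is at most
\[
\tfrac32N^2L+N^2+NW\Phi(\lambda)\le4N^2 .\qedhere
\]
\end{proof}

With two actions, a type can no longer choose between the endpoints of an edge. We recover the maximum of the two subsidies from the incentives of a third group, which can imitate either of two others.

\begin{proof}[Proof of Theorem~\ref{thm:menu} for $n=2$]
\textbf{Construction.} Let $h=1$, and use one signal for each vertex.
\begin{itemize}
\item Each edge $uv$ has its own three groups $B_u$, $B_v$ and $A$, with signal vectors $e_u$, $e_v$ and $e_u+e_v$.
\item Each pair $(u,v)\in[N]^2$ has a collector. Its action $0$ has intensity $\tau'_{uv}W$ on each signal in the set $\{u,v\}$, where $\tau'_{uv}=\tau_{uv}+3\cdot\one[u=v]$.
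\end{itemize}
This gives $\frac92NM+N^2\le T$ types.

\textbf{Analysis of the \textsc{Yes} case.} Offer the contracts $e_v$ for $v\in S$. The $B$ groups yield $3|S|W$, which covers the increase from $\tau$ to $\tau'$. The profit is $W\Phi(\one_S)\ge\gamma^2NW$.

\textbf{Analysis of the \textsc{No} case.} Fix any menu, and let $\lambda_v$ be the largest value of $y_v^+$ over its contracts. By~\eqref{eq:rates}, the collector $(u,v)$ receives at least $\tau'_{uv}W\max(\lambda_u,\lambda_v)$. We claim that the three groups of an edge $uv$ together yield at most
\begin{equation}\label{eq:gadget}
5L+W\bigl(\lambda_u+\lambda_v+\max(\lambda_u,\lambda_v)\bigr).
\end{equation}
Summing over the $3N/2$ edges then bounds the profit by $15N+W\Phi(\lambda)\le15N$, as required.

Write $w_t=w^{(t)}_1$. Lemma~\ref{lem:subsidy}(a) gives $\beta_u,\beta_v,\beta_A$ such that type $t$ of $B_u$, $B_v$ and $A$ yields at most
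\[
P_t(\beta_u)+\lambda_uw_t,\qquad P_t(\beta_v)+\lambda_vw_t,\qquad P_t(\beta_A)+(\lambda_u+\lambda_v)w_t,
\]
respectively. A type that chooses rung $0$ yields at most zero.

Suppose type $t$ of $B_u$ chooses rung $1$. We show that type $t$ of $A$ then also yields at most $P_t(\beta_u)+\lambda_uw_t$. This is trivial if $\lambda_u\ge1$. Otherwise, the proof of Lemma~\ref{lem:subsidy}(a) shows that $V_t(\beta_u)=w_t$. It also provides a contract from which type $t$ of $B_u$ can obtain utility $(1-\lambda_u)U_t(\beta_u)$ without counting $z$. For rung $1$, that contract pays type $t$ of $A$
\[
\alpha R^{(t)}_1+Ky_u+(z+Ky_v).
\]
The last term is nonnegative by~\eqref{eq:rates}, since $\theta K\le1$. So type $t$ of $A$ also has utility at least $(1-\lambda_u)U_t(\beta_u)$. It therefore yields at most $V_t(\beta_u)-(1-\lambda_u)U_t(\beta_u)\le P_t(\beta_u)+\lambda_uw_t$.

The same argument applies to $B_v$. Hence, whether or not either $B$ type chooses rung $1$, the three types with index $t$ yield at most
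\[
2P_t(\beta_u)+2P_t(\beta_v)+P_t(\beta_A)+\bigl(\lambda_u+\lambda_v+\max(\lambda_u,\lambda_v)\bigr)w_t .
\]
Summing over $t$ gives~\eqref{eq:gadget}.
\end{proof}

These instances also separate ordinary menus from the \emph{randomized menus} of~\cite{cmg22}. In a randomized menu, the agent chooses a lottery over contracts, sees the contract drawn, and then acts.

\begin{corollary}\label{cor:random}
For $n\ge2$ and $T\ge160$, the worst-case ratio between the profit of randomized menus and $\OMenu$ is $\Theta(n\log T)$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:linear}. For the lower bound, apply the constructions above to two disjoint $4$-cliques, with $N=8$, $k=2$ and $M=\lfloor(T-64)/96\rfloor$. This is a \textsc{No} instance, so $\OMenu=O(1)$.

For each edge, offer the uniform lottery over the contracts of its two endpoints. The collector $(u,v)$ can secure a contract of $u$ or $v$ with probability $1$ if $uv\in E$, and with probability $\frac12$ otherwise. The weights $\tau_{uv}$ sum to $18$, of which adjacent pairs contribute $3$. For $n\ge3$, the profit is therefore $(12-9-\frac32)NW=\frac32NW$. For $n=2$, the $B$ groups again cover the increase from $\tau$ to $\tau'$, and the profit is $\frac32W$.
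\end{proof}

\subsection{An Algorithm for Menus}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Let $w^{(t)}_*=\max_iw^{(t)}_i$. Solve the following linear program in nonnegative scalars $p_{t,i},u_t$ and nonnegative vectors $q_{t,i}$:
\begin{align*}
\min\quad&\sum_t\Bigl(u_t+\sum_ip_{t,i}\bigl(w^{(t)}_*-w^{(t)}_i\bigr)\Bigr)\\
\text{subject to}\quad&\textstyle\sum_ip_{t,i}=1&&\forall t,\\
&F^{(t)}_i\cdot q_{t,i}\ge p_{t,i}c_i&&\forall t,i,\\
&F^{(t')}_{i'}\cdot q_{t,i}-p_{t,i}c_{i'}\le u_{t'}&&\forall t,i,t',i'.
\end{align*}
Let $\Lambda$ be its value. Any menu gives a feasible solution: if type $t$ chooses contract $x$ and action $i$, set $p_{t,i}=1$ and $q_{t,i}=x$, let $u_t$ be its utility, and set the other variables to zero. Hence $\Lambda\le\OWelfare-\OMenu$.

If $\Lambda>\OWelfare/(4n)$, then $\OMenu\le(1-\frac1{4n})\OWelfare$. We output the best linear contract and apply Theorem~\ref{thm:linear}.

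Otherwise, choose for each $t$ an action $i_t$ with $p_{t,i_t}\ge1/n$, and let $x^t=q_{t,i_t}/p_{t,i_t}$. Output the menu of the contracts $(x^t+r)/2$. Suppose type $t$ chooses the contract of $t'$ and action $i$. Put $\bar u=F^{(t)}_i\cdot x^{t'}-c_i$, so that $\bar u\le nu_t$. The utility of type $t$ is $(w^{(t)}_i+\bar u)/2$. This is at least $w^{(t)}_{i_t}/2$, which it could obtain from its own contract. The profit from type $t$ is therefore
\[
\frac{w^{(t)}_i-\bar u}{2}\ge\frac{w^{(t)}_{i_t}}{2}-nu_t .
\]
Since $p_{t,i_t}\ge1/n$, the total profit is at least $\OWelfare/2-n\Lambda\ge\OWelfare/4$.
\end{proof}

\appendix

\section{Types with Unequal Probabilities}\label{app:priors}

Much of the later literature allows an arbitrary prior. We represent a prior by positive weights on the types, and each benchmark becomes a weighted sum. Every type then has weighted welfare at most $n\cdot\OLinear$, by the case $T=1$ of Theorem~\ref{thm:linear}. So $\OWelfare\le nT\cdot\OLinear$, even if costs depend on the type. The lower bounds below use common costs.

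\begin{theorem}\label{thm:priors}
With arbitrary priors, the supremum of $\OMenu/\OSingle$ is $\Theta(nT)$ for all $n,T\ge2$. For every $\eps>0$ and every admissible $n$, it is NP-hard to approximate either $\OSingle$ or $\OMenu$ within a factor $nT^{1-\eps}$.
\end{theorem}

\begin{proof}
Let $M=2^\mu$, and let $d_t$ be the least power of two that is at least $t$. Then $W=h(1+\mu/2)$. A ladder now has only $\mu+1$ distinct types, and we merge identical types by adding their weights.

\textbf{The gap.} Use the first construction of Section~\ref{sec:gaps} with $k=2$ and $\mu=\lfloor T/2\rfloor-1$. For large $K$, the ratio is at least $W/(2L)=\Omega(nT)$.

\textbf{Menus.} The two reductions for Theorem~\ref{thm:menu} give a gap of $\gamma^2W/15$ for any ladder. Take $\mu=N^C$ and $T=N^{C+3}$ for a constant $C$. The merged instance has at most $T$ types, and all its numbers have polynomially many bits. The gap is $\Omega(nT^{C/(C+3)})$, which suffices for large $C$.

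\textbf{Single contracts, $n\ge3$.} In the reduction for menus, use $N$ signals and put $a_v=e_v$. The analysis of the \textsc{No} case is unchanged, and it also bounds $\OSingle$. In the \textsc{Yes} case, the single contract $y=\one_S$ earns $NW\Phi(\one_S)$.

\textbf{Single contracts, $n=2$.} For every $\eps'>0$, it is NP-hard to distinguish graphs on $[N]$ with independence number at least $N^{1-\eps'}$ from those with independence number at most $N^{\eps'}$~\cite{zuck}. Let action $1$ have cost $1$, and create two types for each vertex $v$.
\begin{itemize}
\item A \emph{worker} has weight $2^v$. Its action $1$ has success intensity $1+2^{-v}$ and signal intensities $e_v$.
\item A \emph{guard} has weight $N2^N$. Its action $1$ has success intensity $1$ and signal intensities $e_v+\frac1N\sum_{u\sim v}e_u$.
\end{itemize}
Each worker has weighted welfare $1$, and each guard has welfare zero. If $S$ is independent, the contract $y=\one_S$ earns $|S|$.

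Conversely, take a contract with positive profit and put $\sigma=1-\alpha$. By~\eqref{eq:rates}, worker $v$ has utility at least $\alpha(1+2^{-v})-1$. Its weighted profit is thus at most $\min\{1,\sigma(2^v+1)\}$, and in particular $\sigma>0$. Every guard has utility at most $2^{-N}$, so~\eqref{eq:rates} gives $y_v+y_u/N\le\sigma+2^{-N}$ whenever $u\sim v$.

A worker $v$ that plays action $1$ has $y_v\ge\sigma-2^{-v}$. If adjacent workers $u$ and $v$ both do so, these inequalities give $\sigma\le3N2^{-\min(u,v)}$. So the workers that play action $1$ and have $\sigma2^v>3N$ form an independent set. The remaining workers yield at most
\[
\sum_{v:\ \sigma2^v\le3N}\min\{1,\sigma2^{v+1}\}=O(\log N).
\]
Thus $\OSingle$ is within an additive $O(\log N)$ of the independence number. Since $T=2N$, taking $\eps'<\eps/2$ completes the proof.
\end{proof}

\end{document}
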